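# Exact scattering of gravitino test fields from plane pulses in extended supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linearized Rarita-Schwinger equations of $N=2$ and of eleven-dimensional supergravity are reduced, on every pp-wave with null flux, to a wave equation for gauge invariant amplitudes. All modes that cross the wave are included, and for plane sandwich waves the scattering operator is found exactly. In the $N=2$ theory, helicity and $SO(2)$ flavour are conserved, and the energy may increase as well as decrease. For the pure theories with $N=3,4,5,6,8$ we determine every helicity distribution that a gravitational and graviphoton pulse of strength $\Lambda$ can produce. The helicity falls by at most $1,1,2,3,3$ units, respectively. For $N=6$ and $N=8$ the largest probability of the reversal $+\frac32\to-\frac32$ is $\sin^6(\Lambda/\sqrt3)$, until it reaches one at $\Lambda=\sqrt3\,\pi/2$.

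## 1 Introduction

A sandwich wave is a slab of curvature that moves at the speed of light between two flat regions. A test field crossing it has well defined incoming and outgoing states, so one can ask what a pulse of any intensity does to its energy and spin. For scalar fields the answer is known in terms of geodesic deviation [1,2]. Neutrinos have been studied in [3], and their flavour and helicity transitions in [4].

For a gravitino the natural setting is supergravity. Şenikoğlu [5] posed the problem in the $N=2$ theory, for a rectangular electromagnetic pulse. He found a family of exact solutions and, assuming that their amplitudes are unchanged by the pulse, inferred a decrease of the energy density. These solutions travel in the same direction as the pulse. The modes that cross it were not treated.

Several other works are close to ours. Torres del Castillo [6] obtained decoupled equations for $N=2$ gravitini on algebraically special Einstein-Maxwell backgrounds. Araneda [7] reduced the gravitational perturbations of vacuum pp-waves to the scalar wave equation. Kimura and Yoshida [8] solved the eleven-dimensional gravitino equation in light-cone gauge on the maximally supersymmetric wave, whose flux is constant. We follow their method of eliminating the dependent components. The action of $\mathfrak{so}(16)$ on the 128 fermionic states is known from the light-cone superparticle [9] and from the study of hidden symmetries [10–12].

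Here we treat arbitrary profiles and all crossing modes. We reduce the gravitino equation on every pp-wave with null flux, and solve it on every plane wave. The $N=2$ gravitino turns out to scatter like a scalar. For larger $N$ there is a fermionic analogue of graviton-photon conversion [13]. Our main result, which to our knowledge is new, describes this conversion completely and gives sharp bounds on it for every $N$.

Section 2 collects the field equations and Section 3 the backgrounds. The Rarita-Schwinger equation is reduced in Section 4. Section 5 gives the scattering operator, Section 6 the helicity distributions, and Section 7 concludes.

## 2 Extended Supergravity Theories

We use the mostly plus signature and real Dirac matrices. For a $k$-form we write $\hat F=\frac1{k!}F_{A_1\dots A_k}\Gamma^{A_1\dots A_k}$. At the test field level the bosonic fields obey their own equations, and the gravitino obeys

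$$\Gamma^{ABC}\mathcal D_B\psi_C=0,\qquad \mathcal D_A=\nabla_A+\alpha\,\hat F\Gamma_A+\beta\,\Gamma_A\hat F. \tag{1}$$

Let $n=D-2$, and let $r+1$ be the degree of $F$. We treat two theories together:

| Theory | $n$ | $r$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|
| $N=2$, $D=4$ [14] | 2 | 1 | $\mathsf j/(2\sqrt2)$ | 0 |
| $D=11$ [15] | 9 | 3 | $1/8$ | $-1/24$ |

In the first line $\psi$ is a Majorana doublet, $\mathsf j$ is the $SO(2)$ generator with $\mathsf j^2=-1$, and $F$ is normalized as in [5]. The second line is the usual coupling $\frac1{288}(\Gamma_A{}^{BCDE}-8\delta_A^B\Gamma^{CDE})F_{BCDE}$. In both cases

$$\alpha(n-2r)+\beta n=0. \tag{2}$$

On a solution of the bosonic equations, (1) is invariant under $\psi_A\to\psi_A+\mathcal D_A\epsilon$. Put $\psi_{AB}=\mathcal D_A\psi_B-\mathcal D_B\psi_A$ and $R_B=\Gamma^A\psi_{AB}$. Since $\Gamma^{ABC}\psi_{BC}=2R^A-\Gamma^A\Gamma^BR_B$, equation (1) is equivalent to

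$$R_B=0. \tag{3}$$

The modes of the $D=11$ theory that are constant on a seven-torus form $N=8$ supergravity in four dimensions [16]. Its field equations have an $SU(8)$ symmetry that fixes the vacuum. For $N\le6$, the singlets of $SU(8-N)$ form the pure $N$-extended theory. These theories can therefore be studied within the $N=8$ theory.

## 3 Sandwich Wave Spacetimes

The pp-waves with null flux are

$$g=2\,du\,dv+H(u,x)\,du^2+dx^idx^i,\qquad F=du\wedge\Theta(u,x), \tag{4}$$

where $i=1,\dots,n$ and $\Theta$ is an $r$-form on the transverse space. The field equations require $\Theta$ to be closed and co-closed at fixed $u$. They also require

$$\Delta H=-2|\Theta|^2\quad(D=4),\qquad \Delta H=-|\Theta|^2\quad(D=11), \tag{5}$$

with $\Delta=\partial_i\partial_i$ and $|\Theta|^2=\frac1{r!}\Theta_{i_1\dots i_r}\Theta_{i_1\dots i_r}$.

The wave is plane if $H=x^TK(u)x$ and $\Theta=\Theta(u)$. It is a sandwich wave if $H$ and $\Theta$ vanish outside $0\le u\le u_0$. The pulse of [5] has $K=-a^2\mathbb 1$ and $\Theta=\sqrt2\,a\,dx^1$ on this interval, with $a$ constant. We take smooth profiles. No $u$-derivative of a profile will appear in the final equations, so rectangular pulses are included as limits.

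For the $N=8$ theory, split the nine transverse coordinates as $z=(x^\mu,y^m)$, with $\mu=1,2$ and with $y^3,\dots,y^9$ on the torus. The plane pulse of the graviton and the 28 graviphotons, with constant scalars, is

$$\begin{aligned}
g&=2\,du\,dv+K_{\mu\nu}(u)x^\mu x^\nu du^2+dx^\mu dx^\mu+\sum_m\big(dy^m-2\omega_{m\mu}(u)x^\mu du\big)^2,\\
F&=\tfrac12\Theta_{\mu mm'}(u)\,du\wedge dx^\mu\wedge dy^m\wedge dy^{m'}.
\end{aligned} \tag{6}$$

The $14+42$ functions $\omega_{m\mu}$ and $\Theta_{\mu mm'}$ are the two polarizations of the 28 vector fields.

Locally, (6) is a plane wave of the form (4). To see this, extend $\omega$ to an antisymmetric $9\times9$ matrix with no other independent entries, and put $v'=v-\omega_{m\mu}x^\mu y^m$. Then

$$g=2\,du\,dv'+H'du^2+|dz-\omega z\,du|^2,$$

$$H'=x^TKx+3|\omega x|^2-|\omega y|^2+2\dot\omega_{m\mu}x^\mu y^m,$$

where a dot denotes $d/du$. The rotation $z=O(u)z'$ with $\dot O=\omega O$ turns the last term of $g$ into $|dz'|^2$. Equation (5) becomes

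$$\operatorname{tr}K=-2a(u)^2,\qquad 4a^2=|\Theta|^2+4\,\omega_{m\mu}\omega_{m\mu}, \tag{7}$$

and the trace-free part of $K$ is arbitrary. Taking $a\ge0$, we define the strength of the pulse by

$$\Lambda=\int_0^{u_0}a(u)\,du. \tag{8}$$

The four-dimensional Ricci tensor has $R_{uu}=2a^2$. Hence $\Lambda$ depends only on the four-dimensional metric, and it is invariant under longitudinal boosts. For the pulse of [5], $\Lambda=au_0$.

## 4 Rarita-Schwinger equation in a pp-wave background

We consider modes proportional to $e^{ipv}$ with $p\ne0$. In a flat region this excludes only momenta parallel to that of the pulse, a set of measure zero.

Take the coframe $e^+=du$, $e^-=dv+\frac12H\,du$, $e^i=dx^i$. Write $\partial_+=\partial_u-\frac12H\partial_v$, so that the scalar wave operator is $\Box=2\partial_+\partial_v+\Delta$. We have $(\Gamma^\pm)^2=0$ and $\{\Gamma^+,\Gamma^-\}=2$. Every spinor is uniquely $\phi+\Gamma^+\lambda$, with $\phi$ and $\lambda$ in $S=\ker\Gamma^-$. The projector onto $S$ is $\Pi=\frac12\Gamma^-\Gamma^+$.

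Let $\gamma_i$ and $\theta$ be the restrictions of $\Gamma_i$ and $\hat\Theta$ to $S$, and put

$$\hat\partial=\gamma_i\partial_i,\qquad \theta_i=\tfrac12\{\gamma_i,\theta\},\qquad \tau_i=\alpha\theta\gamma_i-\beta\gamma_i\theta.$$

An element $Y$ of Clifford degree $k$ obeys $\gamma_iY\gamma_i=(-1)^k(n-2k)Y$. Hence (2) gives $\gamma_i\tau_i=0$.

The only independent connection forms are $\omega_{+i}=\frac12\partial_iH\,du$, and $\hat F=\Gamma^+\hat\Theta$. On spinors, therefore,

$$\begin{aligned}
\mathcal D_-&=\partial_v,\\
\mathcal D_i(\phi+\Gamma^+\lambda)&=\partial_i\phi+\Gamma^+(\partial_i\lambda+\tau_i\phi),\\
\mathcal D_+(\phi+\Gamma^+\lambda)&=(\partial_++2\beta\theta)\phi+\Gamma^+\big[(\partial_++2\alpha\theta)\lambda+\tfrac14(\hat\partial H)\phi\big].
\end{aligned} \tag{9}$$

The parameter $\epsilon=-\psi_v/(ip)$ sets $\psi_v=0$, and no gauge freedom remains. In this gauge write

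$$\psi_j=\phi_j+\Gamma^+\lambda_j,\qquad \psi_u=\phi_u+\Gamma^+\lambda_u.$$

The components of the field strength are $\psi_{-j}=\partial_v\psi_j$, $\psi_{-+}=\partial_v\psi_u$, $\psi_{+j}=\mathcal D_+\psi_j-\mathcal D_j\psi_u$ and $\psi_{ij}=\mathcal D_i\psi_j-\mathcal D_j\psi_i$, where $\mathcal D$ acts on the spinor index only. We now solve all components of (3).

The equation $R_-=0$ reads $\Gamma^+\psi_u+\Gamma_i\psi_i=0$, that is,

$$\gamma_i\phi_i=0,\qquad \phi_u=\gamma_i\lambda_i. \tag{10}$$

Let $V$ be the space of vector-spinors $\phi_i\in S$ with $\gamma_i\phi_i=0$. Its dimension is 4 in the $N=2$ theory and 128 in eleven dimensions.

Given (10), the two parts of $R_j=0$ are

$$2\partial_v\lambda_j=-\hat\partial\phi_j,\qquad (\partial_++2\beta\theta)\phi_j-\hat\partial\lambda_j+\gamma_i\tau_j\phi_i=0. \tag{11}$$

Eliminating $\lambda_j$ gives

$$\Box\phi+2\partial_v\mathcal M\phi=0, \tag{12}$$

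$$(\mathcal M\phi)_j=2\beta\theta\phi_j+\gamma_i\tau_j\phi_i=-2\alpha\theta\phi_j+2\alpha\theta_i\gamma_j\phi_i+2\beta\gamma_j\theta_i\phi_i. \tag{13}$$

The second form uses $\gamma_i\theta\phi_i=2\theta_i\phi_i$. Since $\theta_i$ has degree $r-1$, we find $\gamma_j(\mathcal M\phi)_j=2[\alpha(n-2r)+\beta n]\theta_i\phi_i=0$. Thus $\mathcal M$ maps $V$ to itself.

The two parts of $R_+=0$ are

$$2\partial_v\lambda_u=-\hat\partial\phi_u+4\beta\theta_i\phi_i, \tag{14}$$

$$\partial_+\phi_u-\hat\partial\lambda_u+\tfrac12(\partial_iH)\phi_i+2\alpha\gamma_i\theta\lambda_i=0. \tag{15}$$

Equation (14) determines $\lambda_u$. We must show that (15) imposes no further condition. From (10) and (11), $\partial_v\phi_u=-\partial_i\phi_i$. Together with (12) and $[\Box,\partial_i]=(\partial_iH)\partial_v^2$, this gives

$$\Box\phi_u=2\partial_j(\mathcal M\phi)_j-(\partial_iH)\partial_v\phi_i.$$

Apply $2\partial_v$ to the left side of (15) and use (11) and (14). The terms containing $\partial_iH$ cancel, leaving

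$$2\partial_j(\mathcal M\phi)_j-4\beta\,\hat\partial(\theta_i\phi_i)-2\alpha\gamma_i\theta\,\hat\partial\phi_i=4\alpha\big[(\partial_j\theta_i)\gamma_j-\partial_i\theta\big]\phi_i.$$

Here we used (13) and $\gamma_i\theta\hat\partial\phi_i=2\theta_i\hat\partial\phi_i-2\theta\partial_i\phi_i$. Because $\Theta$ is closed and co-closed, $(\partial_j\theta)\gamma_j=0$. It follows that

$$(\partial_j\theta_i)\gamma_j=\tfrac12(\partial_j\theta)\gamma_i\gamma_j=\partial_i\theta,$$

so (15) holds identically.

**Result 1.** *On every pp-wave (4), and for each $p\neq0$, the solutions of (1) modulo gauge transformations are in one-to-one correspondence with the $V$-valued solutions of (12). The correspondence is $\phi_j=(ip)^{-1}\Pi\,\psi_{-j}$, and its inverse is given by $\psi_v=0$ and (10), (11), (14).*

The formula for $\phi_j$ holds in any gauge, because $\partial_v$ commutes with $\mathcal D_j$.

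We next identify $\mathcal M$. In the $N=2$ theory, $(\mathcal M\phi)_j=2\alpha\Theta_i(\gamma_j\phi_i-\gamma_i\phi_j)$. This vanishes, since

$$\gamma_1\phi_2-\gamma_2\phi_1=\gamma_1\gamma_2(\gamma_1\phi_1+\gamma_2\phi_2)=0.$$

In eleven dimensions $S=\mathbb R^{16}$, the $\gamma_i$ are symmetric, and the $36+84$ matrices $\gamma_{ij}$, $\gamma_{ijk}$ form a basis of $\mathfrak{so}(16)$. Let $q_1,\dots,q_{16}$ be real symmetric $256\times256$ matrices with $\{q_s,q_t\}=2\delta_{st}$. The spin representation is $\rho(Y)=\frac14Y_{st}q_sq_t$. We use two standard facts [17,18]:

- Under $Spin(9)$, the two half-spin representations are $\mathbf{44}\oplus\mathbf{84}$ and $\mathbf{128}=V$.
- Each of $\mathbf{44}$ and $\mathbf{84}$ occurs exactly once in $\mathbf{16}\otimes\mathbf{128}$.

By Schur's lemma, $q_s\phi$ is therefore the $s$-th spinor component of $(\kappa_1h_{ij},\kappa_2c_{ijk})$, where $\kappa_1,\kappa_2$ are constants and

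$$h_{ij}=\gamma_i\phi_j+\gamma_j\phi_i,\qquad c_{ijk}=\gamma_{ij}\phi_k+\gamma_{jk}\phi_i+\gamma_{ki}\phi_j.$$

All norms are sums of squares over all index values. For $\phi,\phi'\in V$ and a matrix $Y$ with $\gamma_iY\gamma_i=\sigma Y$, define

$$L_1=\phi_j'^TY\phi_j,\qquad L_2=\phi_j'^T\gamma_iY\gamma_j\phi_i.$$

The Clifford relations give $\gamma_{ji}Y\gamma_{ij}=(\sigma^2-9)Y$ and $\phi_k'^T\gamma_{ji}Y\gamma_{jk}\phi_i=3L_1-\sigma L_2$. Consequently

$$\begin{aligned}
h_{ij}'^TYh_{ij}&=2\sigma L_1+2L_2,\\
c_{ijk}'^TYc_{ijk}&=3\phi_k'^T\gamma_{ji}Y(\gamma_{ij}\phi_k+2\gamma_{jk}\phi_i)=(3\sigma^2-9)L_1-6\sigma L_2.
\end{aligned} \tag{16}$$

For $Y=1$ we have $\sigma=9$ and $L_2=2L_1$, so these expressions equal $22L_1$ and $126L_1$. Each $q_s$ is an isometry of $V$ onto $\mathbf{44}\oplus\mathbf{84}$. Taking traces over $V$ gives $22\cdot128\,\kappa_1^2=16\cdot44$ and $126\cdot128\,\kappa_2^2=16\cdot84$. Thus $\kappa_1^2=\frac14$ and $\kappa_2^2=\frac1{12}$.

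For $Y=\theta$ we have $\sigma=-3$, and (16) yields

$$\langle\phi',\rho(\theta)\phi\rangle=\tfrac14\Big[\tfrac14(-6L_1+2L_2)+\tfrac1{12}(18L_1+18L_2)\Big]=\tfrac12L_2.$$

On the other hand, the first form of (13) and $\phi_j'^T\gamma_j=0$ give $\langle\phi',\mathcal M\phi\rangle=\alpha L_2=\frac18L_2$.

**Result 2.** *In $N=2$ supergravity $\mathcal M=0$, so on every pp-wave the four physical gravitino amplitudes obey $\Box\phi=0$ separately. In eleven dimensions $\mathcal M=\frac14\rho(\theta)$.*

As a check, take $\theta=\mu\gamma_{123}$. Then $2\mathcal M$ has eigenvalues $\pm\frac i2\mu$, each 56 times, and $\pm\frac{3i}2\mu$, each 8 times. This is the spectrum found in [8].

## 5 Scattering from a Sandwich Wave

On a plane wave, (12) takes the form

$$\Box\phi=2\partial_v\,\rho(X(u))\,\phi. \tag{17}$$

The matrix term is absent in the $N=2$ theory, and $X=-\frac14\theta$ in eleven dimensions.

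For the pulse (6) we express $\phi$ in the Kaluza-Klein frame. This frame differs from that of the coordinates $z'$ by the rotation $O(u)$ and a null rotation fixing $\partial_v$. The null rotation leaves $\phi$ unchanged, because $\psi_v=0$ and $\Pi\Gamma^+=0$. The rotation multiplies $\phi$ by $\rho(\tilde O)$, where $\dot{\tilde O}=\frac14\omega_{ij}\gamma_{ij}\tilde O$. Since $\Box(f(u)\phi)=f\Box\phi+2\dot f\partial_v\phi$, we again obtain (17), now with

$$X=\tfrac12\omega_{m\mu}\gamma_m\gamma_\mu-\tfrac18\Theta_{\mu mm'}\gamma_{\mu mm'}. \tag{18}$$

For modes independent of $y$, $\Box$ is the four-dimensional wave operator.

Put $\phi=e^{ipv}\varphi(u,x)$ with $p>0$. Negative $p$ follows by conjugation. Equation (17) becomes

$$i\partial_u\varphi=\Big(-\frac1{2p}\Delta-\frac p2\,x^TKx\Big)\varphi+i\rho(X)\varphi. \tag{19}$$

The two terms commute. The first generates the unitary scalar propagator $\mathcal U_p(u)$ [1,2], which we recall in a form that is regular at caustics.

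Let $\mathsf A$ and $\mathsf B$ solve $\ddot{\mathsf A}=K\mathsf A$ and $\ddot{\mathsf B}=K\mathsf B$, with $\mathsf A=\dot{\mathsf B}=1$ and $\dot{\mathsf A}=\mathsf B=0$ at $u=0$. For a symmetric matrix $\Sigma$ with $\operatorname{Im}\Sigma>0$, put $Q=\mathsf A+\mathsf B\Sigma$. The conserved Wronskian $Q^\dagger\dot Q-\dot Q^\dagger Q=2i\operatorname{Im}\Sigma$ shows that $Q$ is always invertible. Substitution in (19) gives

$$\mathcal U_p\,e^{\frac{ip}2x^T\Sigma x+i\xi^Tx}=(\det Q)^{-1/2}\exp\Big(\tfrac{ip}2x^T\dot QQ^{-1}x+i\xi^TQ^{-1}x-\tfrac i{2p}\xi^TQ^{-1}\mathsf B\xi\Big), \tag{20}$$

with the square root continued in $u$. These Gaussians span a dense subspace of $L^2$.

The flux of the conserved current $\bar\psi_A\Gamma^{ABC}\psi_C$ through a surface of constant $u$ is a fixed multiple of $\int\phi_i^\dagger\phi_i\,dv\,d^nx$. Hence the $L^2$ norm of $\varphi$ is the physical norm.

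**Result 3.** *The scattering of a gravitino from a plane sandwich wave is the unitary map*

$$\varphi(u_0)=\mathcal U_p(u_0)\,\rho\big(U(u_0)\big)\,\varphi(0),\qquad \dot U=XU,\quad U(0)=1, \tag{21}$$

*where $U\in Spin(16)$. In the $N=2$ theory the factor $\rho(U)$ is absent, so helicity and flavour are unchanged.*

We can now return to the energy shift. In the flat regions the time is $t=(u-v)/\sqrt2$, and the energy operator is

$$i\partial_t=\frac1{\sqrt2}\Big(p+\frac{\pi_\perp^2}{2p}\Big),\qquad \pi_\perp=-i\nabla.$$

The Heisenberg equations of (19) give $\pi_\perp^{\rm out}=p\,\dot{\mathsf A}(u_0)x+\dot{\mathsf B}(u_0)\pi_\perp$. For the pulse of [5], $\dot{\mathsf A}(u_0)=-a\sin au_0$ and $\dot{\mathsf B}(u_0)=\cos au_0$. Take a centred Gaussian packet with its waist at $u=0$ and variance $\ell^2$ in each transverse direction. Its energy changes by

$$\Delta E=\frac{\sin^2au_0}{\sqrt2}\Big\langle p\,a^2\ell^2-\frac1{4p\ell^2}\Big\rangle, \tag{22}$$

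where the brackets denote the average over $p$. When $\sin au_0\neq0$, broad packets gain energy and narrow ones lose it.

The solutions of [5] belong to a different sector. They have $p=0$ and satisfy $\psi_v=0$, $\Gamma^+\psi_A=0$ and $\Gamma^A\psi_A=0$. These conditions imply $\Gamma^{ABC}(\partial_Bu)\psi_C=0$, so multiplying such a solution by any function of $u$ gives another solution. The field equation therefore does not determine their amplitude behind the pulse from their amplitude ahead of it. The decrease found in [5] rests on the assumption made there about these amplitudes.

## 6 Helicity Conversion

We now consider the four-dimensional pulses (6). Rotations of the $x^1x^2$ plane are generated by $\frac12J$, where $J=\gamma_1\gamma_2$ is a complex structure on $S$. It splits

$$\mathfrak{so}(16)=\mathfrak u(8)\oplus\mathfrak p,$$

where $\mathfrak p$ is the 56-dimensional space of matrices anticommuting with $J$. The 56 independent matrices in (18) anticommute with $J$, so $X(u)$ is an arbitrary curve in $\mathfrak p$. With the norm $\|X\|^2=\frac14\operatorname{tr}X^TX$, the Einstein equation (7) says precisely that

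$$\|X(u)\|=a(u). \tag{23}$$

Combine the $q_s$ into eight fermionic oscillators $b_I,b_I^\dagger$ adapted to $J$. A state with $k$ excitations has helicity $2-k/2$, and the complexification of $V$ consists of the states with odd $k$. The values $k=1,3,5,7$ give the multiplets $\mathbf 8_{3/2}$, $\mathbf{56}_{1/2}$, $\overline{\mathbf{56}}_{-1/2}$ and $\bar{\mathbf 8}_{-3/2}$ of the $SU(8)$ of Section 2. In this basis

$$\rho(X)=\tfrac12Z_{II'}b_I^\dagger b_{I'}^\dagger-\text{h.c.},$$

where the antisymmetric matrix $Z$ contains the 28 complex graviphoton amplitudes.

In the pure $N$-extended theory, the gravitini of helicity $\frac32$ are $b_I^\dagger|0\rangle$ with $I\le N$. The allowed amplitudes are the $SU(8-N)$ singlets. These are the $Z_{II'}$ with $I,I'\le N$, together with $Z_{78}$ when $N=6$. Thus $U$ lies in the connected subgroup with Lie algebra $\mathfrak{so}(2N)$, or $\mathfrak{so}(12)\oplus\mathfrak{so}(4)$ for $N=6$.

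Define $G_l\in\mathfrak p$ by

$$\rho(G_l)=b_{2l-1}^\dagger b_{2l}^\dagger-b_{2l}b_{2l-1},\qquad l=1,\dots,4.$$

On $S$, these matrices act on four mutually orthogonal four-dimensional subspaces, and $G_l^2=-1$ on the $l$-th one. Hence $\|\sum_l\chi_lG_l\|=|\chi|$, where $|\chi|^2=\sum_l\chi_l^2$.

The Cartan decomposition for $SO(2N)/U(N)$, known for fermions as the Bloch-Messiah decomposition [19,20], gives

$$U(u_0)=k_1\,e^{Y}k_2,\qquad Y=\sum_{l=1}^{L}\chi_lG_l,\qquad 0\le\chi_l\le\frac\pi2. \tag{24}$$

Here $L=\lfloor N/2\rfloor$ for $N\ne6$. For $N=6$ we decompose both factors and have $L=4$. The elements $k_1,k_2$ commute with $J$ and preserve the span of the $N$ gravitini. The range of the angles can be arranged because $e^{\pi G_l}$ commutes with $J$, and $G_l$ is conjugate to $-G_l$ by a phase rotation of $b_{2l}$.

The operator $\rho(G_l)$ annihilates a singly occupied pair of oscillators, and rotates the empty pair into the full one. Therefore

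$$\rho(e^Y)\,b_I^\dagger|0\rangle=b_I^\dagger\prod_{l\ne\lceil I/2\rceil}\big(\cos\chi_l+\sin\chi_l\,b_{2l-1}^\dagger b_{2l}^\dagger\big)|0\rangle.$$

Each pair created lowers the helicity by one unit. Different values of $I$ do not interfere, since they leave different oscillators unpaired. Neither $\rho(k_1)$ nor $\mathcal U_p$ changes the helicity probabilities.

Let $P_d$ be the probability that an incoming gravitino of helicity $\frac32$ leaves with helicity $\frac32-d$. We have shown that

$$\sum_dP_d\,\zeta^d=\sum_{I=1}^Nw_I\prod_{l\le L,\;l\ne\lceil I/2\rceil}\big(\cos^2\chi_l+\zeta\sin^2\chi_l\big). \tag{25}$$

Here $w_I$ is the squared norm of the $I$-th flavour component of $\rho(k_2)\varphi(0)$, so $\sum_Iw_I=1$. The angles depend neither on the momentum of the gravitino nor on the trace-free part of $K$.

It remains to find which angles can occur. Consider the curve $W(u)=UJU^{-1}J^{-1}$ in $SO(16)$, with $U$ acting on $S$. Since $X$ anticommutes with $J$,

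$$\dot W=XW+WX.$$

By (23), $\|\dot W\|\le2a$. The curve therefore has length at most $2\Lambda$ in the bi-invariant metric defined by $\|\cdot\|$.

The curve starts at the identity and ends at $k_1e^{2Y}k_1^{-1}$. The eigenvalues of $2Y$ have modulus at most $\pi$, so $2Y$ is a logarithm of $e^{2Y}$ of least norm. The endpoint is thus at distance $2|\chi|$ from the identity, and

$$|\chi|\le\Lambda. \tag{26}$$

Conversely, let any angles and weights be given. Take $X(u)=f(u)\sum_l\chi_lG_l$, with $f\ge0$ and $\int f\,du=1$, and choose $K$ to satisfy (7). This is an exact solution of the $N$-extended theory of strength $|\chi|$. The incoming polarization $\sum_I\sqrt{w_I}\,b_I^\dagger|0\rangle$ then produces (25).

The largest number $\nu$ of factors in a product in (25) is:

| $N$ | 2 | 3 | 4 | 5 | 6 | 8 |
|---|---|---|---|---|---|---|
| $\nu$ | 0 | 1 | 1 | 2 | 3 | 3 |
| lowest outgoing helicity | $\frac32$ | $\frac12$ | $\frac12$ | $-\frac12$ | $-\frac32$ | $-\frac32$ |

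We now optimize (25) subject to (26). The functions $\log\cos\sqrt t$ and $\sin^2\sqrt t$ are concave for $0\le t<\pi^2/4$. Indeed, their derivatives $-\tan\sqrt t/(2\sqrt t)$ and $\sin(2\sqrt t)/(2\sqrt t)$ are decreasing there.

The first function vanishes at $t=0$, so it is subadditive. This gives $\prod_l\cos\chi_l\ge\cos\Lambda$ for $\Lambda\le\pi/2$.

For the second function and any $\nu$ of the angles, Jensen's inequality gives $\sum_l\sin^2\chi_l\le\nu\sin^2(\Lambda/\sqrt\nu)$ when $\Lambda\le\sqrt\nu\,\pi/2$. The inequality between arithmetic and geometric means then bounds $\prod_l\sin^2\chi_l$ by $\sin^{2\nu}(\Lambda/\sqrt\nu)$.

Finally, a product in (25) has no terms below $\zeta^d$ exactly when at least $d$ of its angles equal $\pi/2$.

**Result 4.** *In pure $N$-extended supergravity, the helicity distributions produced by the pulses (6) of strength at most $\Lambda$ are exactly the distributions (25) with $0\le\chi_l\le\pi/2$, $|\chi|\le\Lambda$ and arbitrary weights $w_I$. The helicity falls by at most $\nu$ units. For $N\ge3$,*

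$$1-P_0\le\sin^2\Lambda\qquad\Big(\Lambda\le\frac\pi2\Big), \tag{27}$$

$$\sum_dd\,P_d\le\nu\sin^2\frac\Lambda{\sqrt\nu},\qquad P_\nu\le\sin^{2\nu}\frac\Lambda{\sqrt\nu}\qquad\Big(\Lambda\le\frac{\sqrt\nu\,\pi}2\Big), \tag{28}$$

*and all three bounds are attained. For $1\le d\le\nu$, a fall of at least $d$ units can be made certain if and only if $\Lambda\ge\sqrt d\,\pi/2$.*

Equality holds in (27) when a single angle equal to $\Lambda$ acts on the incoming flavour. It holds in (28) when $\nu$ angles equal to $\Lambda/\sqrt\nu$ act on it. Since $\rho(U)$ is real, the same statements hold for incoming helicity $-\frac32$ with all helicities reversed.

As an example, take $N=8$ and a single vector field, $\Theta=2a\,dx^1\wedge dy^3\wedge dy^4$. Then $X=-\frac a2\gamma_{134}$ and $X^2=-a^2/4$. All four angles equal $\Lambda/2$ for $\Lambda\le\pi$, and every gravitino flavour has

$$P_d=\binom3d\sin^{2d}\frac\Lambda2\,\cos^{6-2d}\frac\Lambda2.$$

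This pulse reverses the helicity completely at $\Lambda=\pi$. The optimal pulse does so at $\Lambda=\sqrt3\,\pi/2$. Both can be given the rectangular four-dimensional metric of [5], with $au_0=\Lambda$.

If the strength is unrestricted, the factor $U(u_0)$ in the $N=8$ theory can be any element of $Spin(16)$. The space $\mathfrak p+[\mathfrak p,\mathfrak p]$ is an ideal of the simple algebra $\mathfrak{so}(16)$, so $\mathfrak p$ generates that algebra. Every group element is then a finite product of exponentials of elements of $\mathfrak p$, and a train of pulses realizes this product.

## 7 Conclusion

We reduced the linearized gravitino equation on all pp-waves with null flux, in $N=2$ and in eleven-dimensional supergravity, and solved the scattering problem for plane sandwich waves. In the $N=2$ theory, the non-minimal graviphoton coupling cancels from the equation for the physical amplitudes. The gravitino keeps its helicity and flavour, and its energy shift has no fixed sign.

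For $N\ge3$, a graviphoton pulse converts gravitini into spin-$\frac12$ fermions. For $N=6$ and $N=8$ it can also reverse their helicity. The conversion is governed by at most four angles, and the Einstein equation limits these angles only through $|\chi|\le\Lambda$.

These results hold at the test field level in ungauged supergravity. Result 4 assumes constant background scalars. Back reaction, gauging, and bounds on the conversion in non-planar waves remain to be studied.

## Data Availability Statement

This work is analytic and uses no data.
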